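\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}

\begin{document}
\title{Asymptotically exact estimation of the division rate\\ of a size-structured population}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cells grow and split into equal halves at an unknown size-dependent rate $B$, and we observe $n$ independent sizes drawn from the steady profile $N$. Doumic, Hoffmann, Reynaud-Bouret and Rivoirard \cite{DHRR} proved an oracle inequality for $BN$, up to a multiplicative constant, and deduced the rate $n^{-s/(2s+3)}$. We prove an oracle inequality with leading constant arbitrarily close to one. It holds on the whole half-line, allows unbounded growth rates and assumes no smoothness. Its variance term comes from an optimal mixture of two inversions of the dilation equation, and can be arbitrarily small compared with that of the usual inversion. A lower bound shows that this variance cannot be reduced. We thus obtain the exact asymptotic local minimax risk, constant included, for both $BN$ and $B$ and for every smoothness $s>0$. Our estimators attain it without knowing the smoothness.
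\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

It is much easier to record the sizes of the cells in a culture than to watch them divide. Sizes and divisions are linked by the transport-fragmentation equation
\[
\partial_t n(t,x)+\kappa\,\partial_x\big(g(x)n(t,x)\big)+B(x)n(t,x)=4B(2x)n(t,2x),
\]
in which a cell of size $x$ grows at speed $\kappa g(x)$ and is cut in half at rate $B(x)$. The function $g$ is known, while $\kappa>0$ and $B\ge0$ are not. Steady exponential growth corresponds to a solution $e^{\lambda t}N(x)$, with $N$ a probability density. Following Perthame and Zubelli \cite{PZ}, we wish to recover $B$ from $N$.

Multiplying $(\kappa,\lambda,B)$ by a constant does not change $N$. We therefore choose the unit of time so that $\lambda=1$, and return to general $\lambda$ in Section~\ref{sec:oracle}. With $H=BN$, the profile solves
\begin{equation}\label{eq:model}
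\kappa(gN)'(x)+N(x)=4H(2x)-H(x)
\end{equation}
in the sense of distributions on $(0,\infty)$. We write $\|\cdot\|$ for $\mathbb L^2$ norms and set $\langle x\rangle=\max(x,1/x)$.

\begin{assumption}[Analytical assumptions]\label{as}
There are constants $\alpha\geq0$ and $M=(M_k)_{k\ge0}$ such that:
\begin{enumerate}
\item $0<g(x)\le M_0\langle x\rangle^\alpha$ and $\kappa\le M_0$;
\item $N(x)\le M_k\langle x\rangle^{-k}$ for every integer $k\ge0$;
\item $\|H\|\le M_0$ and $\int xH(x)\,dx<\infty$.
\end{enumerate}
\end{assumption}

For equal mitosis, the existence theorem of Doumic and Gabriel \cite[Theorem 1]{DG} shows that $x^kgN$ is bounded for every real $k$. So Assumption~\ref{as} holds in their framework whenever $g$, $1/g$ and $B$ are bounded by a power of $\langle x\rangle$. This covers $g(x)=x$, $B(x)=x^2$, a case that is simulated in \cite{DHRR} but lies outside the theory there, which needs $g$ bounded.

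\subsection{The statistical approach}\label{sec:approach}

As in \cite{DHRR}, the data $X_1,\dots,X_n$ are independent with density $N$. We work with $U_i=\log X_i$ and put
\[
\tau=\log2,\qquad \nu(u)=e^uN(e^u),\qquad \gamma(u)=g(e^u),\qquad G(u)=e^{2u}H(e^u).
\]
Thus $\nu$ is the density of $U_i$. With $\Delta f=f(\cdot+\tau)-f$, Equation \eqref{eq:model} multiplied by $x^2$ becomes
\begin{equation}\label{eq:log}
\Delta G=L,\qquad L:=\kappa\big((\gamma\nu)'-\gamma\nu\big)+e^u\nu .
\end{equation}
Since $G$ is integrable, $G(u\pm j\tau)\to0$ as $j\to\infty$ for almost every $u$. Telescoping in either direction gives
\begin{equation}\label{eq:two}
G(u)=\sum_{j\ge1}L(u-j\tau)=-\sum_{j\ge0}L(u+j\tau).
\end{equation}
The first series is the inversion used in \cite{DHRR}. It involves only the cells smaller than $e^u$, and the second involves only the others. The noise levels of the two series are
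\[
v_-(u)=\sum_{j\ge1}v(u-j\tau),\qquad v_+(u)=\sum_{j\ge0}v(u+j\tau),\qquad\text{where }v=\kappa^2\gamma^2\nu .
\]
We shall estimate $\chi H$ for a bounded weight $\chi$. The choice $\chi=1$ gives $H$, and a cutoff divided by an estimate of $N$ gives $B$. Weighting the two series inversely to their noise levels leads to the central quantity of this paper:
\begin{equation}\label{eq:Vstar}
V^*=\int_\R w^2\,\frac{v_-v_+}{v_-+v_+}\,du,\qquad w(u)=\chi(e^u)e^{-3u/2},
\end{equation}
with $0/0=0$.

The method has three steps, detailed in Section~\ref{sec:construction}. A fraction $\e$ of the sample is used to estimate $\kappa$ and to learn how to mix the two series. The rest gives an estimate of the Mellin transform of $\chi H$. That estimate is then shrunk on blocks of frequencies. The only tuning parameter in these steps is $\e$.

\subsection{Rates of convergence and exact constants}\label{sec:rates}

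The map $F\mapsto F^\sharp$, $F^\sharp(u)=e^{u/2}F(e^u)$, is an isometry from $\mathbb L^2(\R_+)$ onto $\mathbb L^2(\R)$, and $(\chi H)^\sharp=wG$. The unitary Mellin transform and its Sobolev seminorms are
\[
\M F(\omega)=\frac1{\sqrt{2\pi}}\int F^\sharp(u)e^{-\ii\omega u}du,\qquad
|F|_s=\big\||\omega|^s\M F\big\|.
\]
For integer $s$, $|F|_s=\|(x\partial_x+\frac12)^sF\|$. Let $\W^s$ be the usual Sobolev space. For functions supported in a fixed compact subset of $(0,\infty)$, the norm $\|F\|+|F|_s$ is equivalent to that of $\W^s$. For a random number or function $Z$, we write $\|Z\|_{(q)}=(\E\|Z\|^q)^{1/q}$.

Fix $s>0$ and a reference model $(\kappa_0,N_0,B_0)$ satisfying Assumption~\ref{as}. It is not known to our estimators. We consider two targets $F$.
\begin{itemize}
\item[(H)] $F=H$ on the whole half-line. We put $\chi_0=1$.
\item[(B)] $F=\varphi B$, where $\varphi\not\equiv0$ is a given smooth function supported in $[a,b]\subset(0,\infty)$. We put $\chi_0=\varphi/N_0$. In this case we assume that $g$ is Lipschitz and $\inf N_0>0$ on $[a,b]$, that $H_0$ is bounded on $[a,2b]$, and that $N_0$, extended by zero, is in $\W^s(\R)$.
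\end{itemize}
For $R>0$ and $0<\delta<1$, let $\Theta_\delta$ be the set of solutions $(\kappa,N,B)$ of \eqref{eq:model} with
\[
|N-N_0|\le\delta N_0,\qquad |H-H_0|\le\delta H_0,\qquad |F-F_0|_s\le R,
\]
and, in case (B), $\|N-N_0\|_{\W^s}\le1$. Let $V_0$ be the value of \eqref{eq:Vstar} for the reference model and the weight $\chi_0$, and set
\[
\Pi(V)=\sqrt{\frac{2s+3}{3}}\;R^{\frac3{2s+3}}\left(\frac{sV}{\pi(s+3)(2s+3)}\right)^{\frac s{2s+3}}.
\]

\begin{theorem}\label{th:exact}
Consider case (H) or (B). Let $q\ge2$ and assume $|F_0|_s<\infty$.

(i) The estimator $\hat F$ of Section~\ref{sec:construction} with $\e=1/\log n$, which does not depend on $s$, $R$, $q$, $\delta$ or the reference model, satisfies
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ n^{\frac s{2s+3}}\sup_{\Theta_\delta}\|\hat F-F\|_{(q)}\le\Pi(V_0).
\]

(ii) If $g$, $N_0$ and $B_0$ are positive and $C^\infty$ on $(0,\infty)$, then for every $\delta$,
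\[
\liminf_{n\to\infty}\ n^{\frac s{2s+3}}\inf_{\tilde F}\sup_{\Theta_\delta}\|\tilde F-F\|_{(q)}\ge\Pi(V_0)>0,
\]
where the infimum is over all estimators. This remains true if $\kappa=\kappa_0$ is known.
\end{theorem}

Part (i) follows from our main nonasymptotic result, the oracle inequality of Theorem~\ref{th:oracle}.

\subsection{Remarks and comparison to other works}

1) The closest work is \cite{DHRR}, which obtains the rate $n^{-s/(2s+3)}$ on bounded intervals, for $s\ge1$ and bounded $g$. Its optimality is argued there by analogy with deterministic inverse problems and with the estimation of a density derivative. Lower bounds for the latter do not apply directly, because few densities are steady profiles: by \eqref{eq:two}, one must have $\sum_{j\in\Z}L(u+j\tau)=0$ for almost every $u$. We know of no earlier minimax lower bound or exact constant for this problem. The alternatives built for Theorem~\ref{th:exact}(ii) keep $N-N_0$ and $g(N-N_0)$ bounded in $\W^{s+1}$, by \eqref{eq:sizes} and interpolation. They therefore also show that the rate of \cite{DHRR} is optimal on sufficiently large balls of the smoothness classes used there.

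2) With deterministic noise, the problem is studied in \cite{PZ,DPZ,BDE,AZ}; see also the survey \cite{DH}. The Mellin transform and the two solutions \eqref{eq:two} belong to this literature. Bourgeron, Doumic and Escobedo \cite{BDE} join the two solutions, using one for small sizes and the other for large sizes, in order to converge in several weighted spaces at once. By \eqref{eq:excess} below, any such switch has a variance strictly larger than $V^*$ when $N>0$ and $\chi\not\equiv0$. The faster rate of \cite{DHKR}, nearly $n^{-s/(2s+1)}$, requires genealogical data and concerns a different experiment.

3) The idea of mixing a left and a right inversion with estimated optimal weights is due to van Es \cite{vE}, for deconvolution of uniform noise; see also \cite{GJ}. When $g(x)=x$, Equation \eqref{eq:log} is an exponentially weighted version of that model. Van Es gives limit laws and a risk expansion for deterministic bandwidths, but neither an oracle inequality nor a proof that the resulting constant is the best possible.

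4) Exact constants on Sobolev classes go back to Pinsker \cite{P}. Blockwise shrinkage is due to Efromovich and Pinsker \cite{EP}. It was developed for inverse problems in \cite{CT} and for densities on the line in \cite{R}. Our lower bound uses priors localized in small windows, as in \cite{GN}, and the van Trees inequality \cite{GL}. The additional work here is to build priors on exact solutions of \eqref{eq:model}, correlated along the orbits $\{2^jx\}$, whose Fisher information produces precisely $V^*$.

5) Our results have two limitations. The constant $\Pi$ is tied to the seminorm $|\cdot|_s$, which matches the dilation structure of the equation; an equivalent norm gives the same rate but may give another constant. Also, Assumption~\ref{as} asks for decay of $N$ at the origin, which is not among the hypotheses of \cite{DHRR}.

\medskip
Section~\ref{sec:construction} defines the estimators and states the oracle inequality. Section~\ref{sec:example} measures the gain in variance on an example. All proofs are in Section~\ref{sec:proofs}.

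\section{Construction and properties of the estimators}\label{sec:construction}

Fix $0<\e\le1/10$ and $n\ge1/\e$. Put $m=\lceil\e n\rceil$ and $n'=n-m\ge(1-2\e)n$. Let $\chi$ be a known, locally Lipschitz function on $(0,\infty)$ with
\begin{equation}\label{eq:chi}
|\chi(x)|+|x\chi'(x)|\le\e^{-4}.
\end{equation}
We write $A\lesssim A'$ for $A\le C\e^{-c}A'$, where $c$ is an absolute constant and $C$ depends only on $\alpha$, $M$ and the order of the moment under consideration.

\subsection{Mixed inversion of the dilation equation}

Let $\mathcal P_\e$ be the set of continuous functions $p:\R\to[0,1]$ that are affine between consecutive points of $\e\Z$ and equal to $1$ for $|u|\ge\log(1/\e)$. Such a function has at most $\e^{-2}$ free nodal values. We give weight $p$ to the first series in \eqref{eq:two} and weight $1-p$ to the second. For $j\in\Z$, set
\[
c_j(u)=w(u+j\tau)\big(p(u+j\tau)-\1_{j\le0}\big),
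\]
and define
\begin{equation}\label{eq:Z}
Z^{\kappa,p}_\omega(u)=\frac1{\sqrt{2\pi}}\sum_{j\in\Z}\Big[\kappa\gamma(u)\big((\ii\omega-1)c_j(u)-c_j'(u)\big)+e^uc_j(u)\Big]e^{-\ii\omega(u+j\tau)}.
\end{equation}

\begin{prop}\label{pr:inv}
Under Assumption~\ref{as}, $\kappa=\E X_1/\E g(X_1)$. Moreover, for all $p\in\mathcal P_\e$ and $\omega\in\R$,
\[
\E Z^{\kappa,p}_\omega(U_1)=\M(\chi H)(\omega).
\]
\end{prop}

\subsection{Estimation of $\kappa$ and of the mixing function}

The choice of $p$ does not affect the mean. It affects the variance through
\[
V(p)=\int w^2\big(p^2v_-+(1-p)^2v_+\big)=\kappa^2Q(p),\qquad
Q(p)=\E\Big[\gamma(U_1)^2\sum_jc_j(U_1)^2\Big].
\]
With $p^*=v_+/(v_-+v_+)$, completing the square gives
\begin{equation}\label{eq:excess}
V(p)=V^*+\int w^2(v_-+v_+)(p-p^*)^2 .
\end{equation}
Let $V_\e=\min_{\mathcal P_\e}V$. Let $\hat Q(p)$ be the empirical version of $Q(p)$ based on $U_1,\dots,U_m$, and define
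\[
\hat\kappa=\frac{\sum_{i\le m}X_i}{1+\sum_{i\le m}g(X_i)},\qquad
\hat p=\mathop{\rm argmin}_{p\in\mathcal P_\e}\hat Q(p),\qquad
\hat V=\hat\kappa^2\hat Q(\hat p).
\]
The estimator $\hat\kappa$ is that of \cite{DHRR}. Finding $\hat p$ is a convex quadratic problem; we take the minimizer whose free nodal values have the least Euclidean norm.

\begin{prop}\label{pr:pilot}
Work under Assumption~\ref{as}.

(i) $V^*\le V_\e\le V(1)\le\frac17\|\chi\|_\infty^2\kappa^2\E[g(X_1)^2X_1^{-3}]$. For a fixed model and a fixed bounded $\chi$, $V_\e\to V^*$ as $\e\to0$.

(ii) For every $k\ge1$,
\[
\|\hat\kappa-\kappa\|_{(k)}+\|\hat V-V_\e\|_{(k)}+\|\hat V-\hat\kappa^2Q(\hat p)\|_{(k)}\lesssim n^{-1/2}.
\]
\end{prop}

\subsection{Estimation of $\chi H$ by blockwise shrinkage}

From the remaining observations, compute
\[
Y(\omega)=\frac1{n'}\sum_{i>m}Z^{\hat\kappa,\hat p}_\omega(U_i).
\]
Let $t_r=(1+\e)^{r-1}$, and let $J$ be the last index with $t_J\le\sqrt n$. The blocks are $I_0=(-1,1)$ and $I_r=\{t_r\le|\omega|<t_{r+1}\}$ for $1\le r\le J$. Put
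\[
e_r^2=\frac1{2\pi n'}\int_{I_r}\omega^2d\omega,\qquad
\hat A_r=\frac{\|Y\1_{I_r}\|^2}{e_r^2}-\hat V,\qquad
z_r=\frac{\hat A_r\,\1_{\hat A_r>\e^2}}{\hat A_r+\hat V+\e}.
\]
Our estimator of $\chi H$ is
\[
\hat H_\chi=\M^{-1}\Big(\sum_{r=0}^Jz_rY\1_{I_r}\Big).
\]
It is real-valued because $Y(-\omega)=\overline{Y(\omega)}$. In case (H), we take $\hat F=\hat H_1$.

\subsection{Estimation of $B$}

Fix a Schwartz kernel $K$ with $\int K(x)e^{-\ii\omega x}dx=1$ for $|\omega|\le1$, and let $K_h=h^{-1}K(\cdot/h)$. Let $\bar N$ be the kernel estimator of $N$ based on $X_1,\dots,X_m$, with bandwidth selected in $\{1,1/2,\dots,1/m\}$ by the Goldenshluger--Lepski rule of \cite[Section 2.1]{DHRR}. Proposition 2 of \cite{DHRR} gives, for $k\ge2$,
\[
\|\bar N-N\|_{(k)}\le C\min_h\big\{\|K_h\star N-N\|+(mh)^{-1/2}\big\}+Cm^{-1/2},
\]
where $C$ depends on $N$ only through a bound on $\|N\|_\infty$. Since $\|K_h\star N-N\|\le Ch^s\|N\|_{\W^s}$, in case (B) we have
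\begin{equation}\label{eq:GL}
\sup_{\Theta_\delta}\|\bar N-N\|_{(k)}=O(m^{-s/(2s+1)}).
\end{equation}
Let $\hat N$ be the projection of $\bar N$ in $\mathbb L^2([a,b])$ onto the closed convex set of $\e^{-1}$-Lipschitz functions bounded below by $\e$. For $\e$ small enough, depending only on $\varphi$, the weight $\chi=\varphi/\hat N$ satisfies \eqref{eq:chi}. In case (B), we take $\hat F=\hat H_\chi$, computed from the sample $X_{m+1},\dots,X_n$ alone.

\subsection{Oracle inequality for $\hat H_\chi$}\label{sec:oracle}

A \emph{monotone filter} is an even function $\ell:\R\to[0,1]$ that is nonincreasing on $\R_+$.

\begin{theorem}\label{th:oracle}
Work under Assumption~\ref{as}. Let $0<\e\le1/10$, $n\ge1/\e$ and $q\ge1$, and let $\chi$ satisfy \eqref{eq:chi}. Then
\begin{multline*}
\big(\E\|\hat H_\chi-\chi H\|^q\big)^{1/q}\\
\le(1+8\e)\inf_\ell\left\{\|(1-\ell)\M(\chi H)\|^2+\frac{V_\e+2\e}{2\pi n}\int\omega^2\ell(\omega)^2d\omega\right\}^{1/2}+\frac{C}{\e^c\sqrt n}.
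\end{multline*}
The infimum is over all monotone filters, $c$ is an absolute constant, and $C$ depends only on $q$, $\alpha$ and $M$.
\end{theorem}

1) Smoothing in the variable $\log x$ with a kernel $K$ and a bandwidth $h$ corresponds to $\ell(\omega)=\int K(u)e^{-\ii h\omega u}du$. The variance term is then $(V_\e+2\e)\|K'\|^2/(nh^3)$. In Theorem 1 of \cite{DHRR}, the variance term is $\|g\|_\infty^2\|K'\|^2/(nh^3)$, the kernel is fixed, and the infimum is multiplied by an unspecified constant depending on $g$ and $N$. Here the oracle chooses both the bandwidth and the kernel, among all those with a monotone filter. The bias is that of the target itself, and there is no discretization term.

2) The two oracles smooth in different variables, so they are not comparable term by term, but the rate of \cite{DHRR} for $H$ follows. If $N,gN\in\W^{s+1}(\R_+)$, then $H=\sum_{j\ge1}4^{-j}(\kappa(gN)'+N)(2^{-j}\cdot)$ is in $\W^s(\R_+)$. Take $\chi$ smooth, equal to $1$ on $[0,T]$ and to $0$ beyond $2T$. Then $|\chi H|_s\le C\|H\|_{\W^s}$, by Leibniz's rule for integer $s$ and interpolation otherwise. With $\e=1/10$ and $\ell=\1_{|\omega|\le n^{1/(2s+3)}}$, we get the rate $n^{-s/(2s+3)}$ for every $s>0$. This bound involves no reference model.

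3) In another unit of time, the target is $\lambda F$. Given an external estimator $\hat\lambda$, as assumed in \cite{DHRR}, H\"older's inequality yields
\[
\|\hat\lambda\hat F-\lambda F\|_{(q)}\le\|\hat\lambda\|_{(2q)}\|\hat F-F\|_{(2q)}+\|\hat\lambda-\lambda\|_{(q)}\|F\|.
\]
Nothing is lost asymptotically if $\|\hat\lambda-\lambda\|_{(2q)}=O(n^{-1/2})$.

4) With $\e=1/\log n$, the leading constant tends to $1$ and the remainder is parametric up to a power of $\log n$. We have not optimized $c$, and we make no claim about performance on small samples.

\section{An explicit illustration}\label{sec:example}

Take $g(x)=x$, $\kappa=1$ and $\chi=1$. Equation \eqref{eq:log} reads $\Delta G=(e^u\nu)'$. Let $\Phi$ be the standard normal distribution function and, for $0<\sigma\le1/2$, set
\[
G(u)=e^{-\sigma^2/2}\sigma^{-1}\Phi'(u/\sigma),\qquad \nu(u)=e^{-u}\int_u^{u+\tau}G.
\]
Then $\int\nu=\int e^{-u}G=1$. This is a smooth positive model satisfying Assumption~\ref{as}, in which the logarithm of the size at division is Gaussian with standard deviation $\sigma$.

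For the one-sided inversion $p\equiv1$,
\[
V(1)=\frac17\int e^{-3u}v=\frac3{14}\int e^{-2u}G=\frac3{14}e^{3\sigma^2/2}.
\]
To bound $V^*$, take $p=\1_{u<0}$ and use $v(u)\le e^u\min\{\Phi((u+\tau)/\sigma),\Phi(-u/\sigma)\}$:
\[
V^*\le\frac17\int_{-\infty}^{-\tau}e^{-3u}v+\frac87\int_0^\infty v
\le\frac{12\sigma}7\int_0^\infty e^t\Phi(-t)\,dt.
\]
The last integral equals $e^{1/2}\Phi(1)-\frac12<1$. Hence
\[
V^*\le8\sigma\,V(1).
\]
The asymptotic risk $\Pi(V)n^{-s/(2s+3)}$ depends on $V$ and $n$ only through $V/n$. Replacing $V(1)$ by $V^*$ in it is therefore worth multiplying the sample size by at least $1/(8\sigma)$. The gain is unbounded as the cells control their size more tightly.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:p1} proves the two propositions and Section~\ref{sec:p2} the two theorems. The technical lemmas are stated and proved in Section~\ref{sec:lemmas}. The constant $C$ may change from one line to the next. We use Rosenthal's inequality \cite[Theorem 2.12]{HH}: for real martingale differences $d_i$ and $k\ge2$,
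\begin{equation}\label{eq:ros}
\Big\|\sum_i d_i\Big\|_{(k)}\le C_k\Big\|\Big(\sum_i\E[d_i^2\mid\mathcal F_{i-1}]\Big)^{1/2}\Big\|_{(k)}+C_k\Big(\sum_i\E|d_i|^k\Big)^{1/k}.
\end{equation}
In particular, the mean of $m$ independent copies of a centered variable $d$ has $(k)$-norm at most $2C_km^{-1/2}\|d\|_{(k)}$.

\subsection{Proofs of the propositions of Section \ref{sec:construction}}\label{sec:p1}

\subsubsection*{Proof of Proposition \ref{pr:inv}}

Since $G\in\mathbb L^1$, the function $L=\Delta G$ is integrable with integral zero. By \eqref{eq:log}, $\gamma\nu$ is absolutely continuous with integrable derivative. Both $\nu$ and $\gamma\nu$ decay faster than any exponential at $\pm\infty$. Integrating $L$ over $\R$ gives the formula for $\kappa$. Integrating up to $y$ gives
\[
\int_y^{y+\tau}G=\kappa\gamma\nu(y)+\int_{-\infty}^y(e^u-\kappa\gamma)\nu=O(e^{2y})\quad\text{as }y\to-\infty.
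\]
As $G\ge0$, both $G$ and $L$ are therefore integrable against $1+e^{-3u/2}$.

We have $|w|+|w'|\lesssim e^{-3u/2}$ and $|p'|\le1/\e$. For $j\le0$, $c_j(u)$ vanishes unless $u+j\tau\ge\log\e$. Summing two geometric series,
\begin{equation}\label{eq:cj}
\sum_j\big(|c_j(u)|+|c_j'(u)|\big)\lesssim1+e^{-3u/2}.
\end{equation}
By \eqref{eq:two}, $\sum_j(c_jL)(y-j\tau)=w(y)G(y)$. Fubini's theorem then gives
\[
\M(\chi H)(\omega)=\frac1{\sqrt{2\pi}}\int L(u)\sum_jc_j(u)e^{-\ii\omega(u+j\tau)}du.
\]
Insert the definition of $L$ and integrate the term $(\gamma\nu)'$ by parts. The boundary terms vanish by \eqref{eq:cj}, and we obtain $\int Z_\omega^{\kappa,p}\nu$. \qed

\subsubsection*{Proof of Proposition \ref{pr:pilot}}

(i) The inequalities follow from \eqref{eq:excess}, from $1\in\mathcal P_\e$, and from $\int e^{-3u}v_-=\sum_{j\ge1}8^{-j}\int e^{-3u}v$. The measure $w^2(v_-+v_+)du$ is locally finite, and $1-p^*$ is square integrable for it because $V(1)<\infty$. So $1-p^*$ can be approximated in this $\mathbb L^2$ space by continuous, compactly supported functions $f$ with values in $[0,1]$. The piecewise affine interpolant of $1-f$ on $\e\Z$ belongs to $\mathcal P_\e$ for small $\e$. It converges uniformly to $1-f$, and equals it outside a fixed compact set. We conclude by \eqref{eq:excess}.

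(ii) All moments of $X_1$, $1/X_1$ and $g(X_1)$ are bounded in terms of $(\alpha,M)$. Since $\kappa\,\E g(X_1)=\E X_1\ge1/\E[X_1^{-1}]$, both $\kappa$ and $\E g(X_1)$ lie in $[1/C,C]$. With bars denoting means over $i\le m$,
\[
\hat\kappa-\kappa=\frac{\bar X-\kappa\bar g-\kappa/m}{\bar g+1/m}.
\]
Every $(k)$-norm of the numerator is $O(m^{-1/2})$. Markov's inequality of order $2k$ gives
\[
\|(\bar g+1/m)^{-1}\|_{(k)}\le\frac2{\E g(X_1)}+m\,\PP\big(\bar g<\tfrac12\E g(X_1)\big)^{1/k}\le C.
\]
By H\"older's inequality, $\|\hat\kappa-\kappa\|_{(k)}\le Cm^{-1/2}\lesssim n^{-1/2}$.

Next, $\hat Q(p)-Q(p)$ is a polynomial of degree two in at most $\e^{-2}$ variables belonging to $[0,1]$. Each coefficient is a centered empirical mean of variables that are $\lesssim e^{(2\alpha+3)|U_i|}$, by the argument for \eqref{eq:cj}. Summing over the coefficients shows that $S=\sup_{\mathcal P_\e}|\hat Q-Q|$ satisfies $\|S\|_{(k)}\lesssim n^{-1/2}$. Finally,
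\[
|\hat V-\hat\kappa^2Q(\hat p)|\le\hat\kappa^2S,\qquad
|\hat V-V_\e|\le\hat\kappa^2S+|\hat\kappa^2-\kappa^2|\,Q(1),
\]
and $Q(1)\lesssim1$. H\"older's inequality completes the proof. \qed

\subsection{Proofs of Theorems \ref{th:oracle} and \ref{th:exact}}\label{sec:p2}

\subsubsection*{Proof of Theorem \ref{th:oracle}}

We view complex $\mathbb L^2(\R)$ as a real Hilbert space. Let $\E'$ denote expectation given $X_1,\dots,X_m$. Put $\theta=\M(\chi H)$, $\tilde\theta=\E'Y$ and $\hat\theta=\M\hat H_\chi$, and let
\[
\mathcal R(\ell,f)^2=\|(1-\ell)f\|^2+\frac{V_\e+2\e}{2\pi n}\int\omega^2\ell^2.
\]
Note that $\|\theta\|\lesssim1$ and that $\mathcal R(\ell,\cdot)$ is $1$-Lipschitz.

\emph{Step 1: the effect of $\hat\kappa$.} The function \eqref{eq:Z} is affine in $\kappa$. Proposition~\ref{pr:inv} therefore gives $\tilde\theta-\theta=(\hat\kappa/\kappa-1)(\theta-\beta)$, where $\beta(\omega)=\int Z_\omega^{0,\hat p}\nu$. This $\beta$ is the Fourier transform of
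\[
y\mapsto w(y)\sum_j\big(\hat p(y)-\1_{j\le0}\big)e^{y-j\tau}\nu(y-j\tau).
\]
The sum is bounded. For $y<\log\e$ only the terms $j\ge1$ remain, and it is at most $Ce^{2y}$. Hence $\|\beta\|\lesssim1$, and
\begin{equation}\label{eq:tilde}
\|\tilde\theta-\theta\|_{(q)}\lesssim n^{-1/2}.
\end{equation}

\emph{Step 2: bad blocks.} Let $\phi_r=\tilde\theta\1_{I_r}/\|\tilde\theta\1_{I_r}\|$, with $0/0=0$, and define
\begin{equation}\label{eq:Dr}
\xi_r=\frac{(Y-\tilde\theta)\1_{I_r}}{e_r},\qquad
D_r=\big|\|\xi_r\|^2-\hat V\big|+|\langle\xi_r,\phi_r\rangle|+|\hat V-V_\e|.
\end{equation}
Call $r$ \emph{good} if $r\ge1$ and $D_r\le\e^3$, and \emph{bad} otherwise. For $r\ge1$, Lemma~\ref{le:block} and Markov's inequality give
\[
\PP(r\text{ is bad})^{1/(2q)}\le\big(\e^{-3}\|D_r\|_{(8q)}\big)^4\lesssim t_r^{-2}.
\]
By Lemma~\ref{le:shrink}(i), $\|(\hat\theta-\tilde\theta)\1_{I_r}\|\le e_r\big(\|\xi_r\|+(\hat V+\e)^{1/2}\big)$. The last factor has $(2q)$-norm $\lesssim1$, by Lemma~\ref{le:block} and Proposition~\ref{pr:pilot}. Also $e_0\le Cn^{-1/2}$ and $e_r\le Ct_r^{3/2}n^{-1/2}$. The Minkowski and Cauchy--Schwarz inequalities yield
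\begin{equation}\label{eq:bad}
\Big\|\sum_{r\text{ bad}}(\hat\theta-\tilde\theta)\1_{I_r}\Big\|_{(q)}\lesssim n^{-1/2}\Big(1+\sum_{r\ge1}t_r^{-1/2}\Big)\lesssim n^{-1/2}.
\end{equation}

\emph{Step 3: good blocks.} Let $\ell$ be a monotone filter with $\ell(\sqrt n)\le\e$. For good $r$, Lemma~\ref{le:shrink}(ii) with $z'=\ell(t_r)$ gives
\[
\|(\hat\theta-\tilde\theta)\1_{I_r}\|^2\le(1+9\e)\Big[\|(1-\ell)\tilde\theta\1_{I_r}\|^2+(V_\e+2\e)\,\ell(t_r)^2e_r^2\Big],
\]
because $\ell\le\ell(t_r)$ on $I_r$. The sets $I_r/(1+\e)$ are disjoint, and $\ell\ge\ell(t_r)$ on $I_r/(1+\e)$. Hence
\[
\sum_{r=1}^J\ell(t_r)^2e_r^2\le\frac{(1+\e)^3}{2\pi n'}\int\omega^2\ell^2\le\frac{1+7\e}{2\pi n}\int\omega^2\ell^2 .
\]
Beyond the last block, $\hat\theta=0$ and $|\tilde\theta|\le(1-\e)^{-1}|(1-\ell)\tilde\theta|$. Since $(1+9\e)(1+7\e)\le(1+8\e)^2$, the norm of $\hat\theta-\tilde\theta$ outside the bad blocks is at most
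\[
(1+8\e)\,\mathcal R(\ell,\tilde\theta)\le(1+8\e)\,\mathcal R(\ell,\theta)+2\|\tilde\theta-\theta\|.
\]
Together with \eqref{eq:tilde}, \eqref{eq:bad} and Plancherel's identity, this proves the bound for such $\ell$, and in particular for $\ell=0$.

\emph{Step 4: the remaining filters.} If $\ell(\sqrt n)>\e$, then $\mathcal R(\ell,\theta)^2\ge\e^3\sqrt n/5$. Either $\mathcal R(0,\theta)\le\mathcal R(\ell,\theta)$, or $\e^3\sqrt n/5\le\|\theta\|^2\lesssim1$. In the second case $\sqrt n\lesssim1$, so $\mathcal R(0,\theta)=\|\theta\|\lesssim n^{-1/2}$. In both cases the bound for $\ell$ follows from the bound for $0$. \qed

\subsubsection*{Proof of Theorem \ref{th:exact}(i)}

On $\Theta_\delta$, the formula for $\kappa$ gives $\kappa\le\kappa_0(1+\delta)/(1-\delta)$. Thus Assumption~\ref{as} holds with common constants, and $v$ is at most $(1+\delta)^3(1-\delta)^{-2}$ times its reference value. Fix $V>(1+\delta)^3(1-\delta)^{-4}V_0$ and define $h$ by
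\begin{equation}\label{eq:h}
nh^{2s+3}R^2=\frac{sV}{\pi(s+3)(2s+3)}.
\end{equation}
Let $\ell(\omega)=1$ for $|\omega|\le h^{-1/2}$ and $\ell(\omega)=(1-|h\omega|^s)_+$ otherwise. Then $1-\ell\le|h\omega|^s\1_{|\omega|>h^{-1/2}}$. Writing $F=(F-F_0)+F_0$, we get $\|(1-\ell)\M F\|\le h^s(R+o(1))$ uniformly on $\Theta_\delta$. Moreover,
\[
\frac V{2\pi n}\int\omega^2\ell^2\sim\frac V{\pi nh^3}\int_0^1\omega^2(1-\omega^s)^2d\omega=\frac{2s}3R^2h^{2s}.
\]
Consequently,
\begin{equation}\label{eq:pinsker}
\sup_{\Theta_\delta}\|(1-\ell)\M F\|^2+\frac V{2\pi n}\int\omega^2\ell^2\le(1+o(1))\,\Pi(V)^2n^{-\frac{2s}{2s+3}}.
\end{equation}

In case (H), Proposition~\ref{pr:pilot}(i) applied to the reference model shows that $V_\e+2\e\le V$ on $\Theta_\delta$ for large $n$. Theorem~\ref{th:oracle} and \eqref{eq:pinsker} bound the $\limsup$ by $\Pi(V)$.

In case (B), Equation \eqref{eq:model} shows that $(gN)'$ is bounded on $[a,b]$, uniformly on $\Theta_\delta$. So for large $n$, $N$ lies in the convex set defining $\hat N$, and \eqref{eq:GL} holds for $\hat N$ on $[a,b]$. With $\chi=\varphi/\hat N$,
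\[
\|\chi H-F\|_{(q)}\le C\e^{-1}\|\hat N-N\|_{(q)}=o(n^{-s/(2s+3)}).
\]
A $2\e^{-1}$-Lipschitz function $f$ on $[a,b]$ satisfies $\|f\|_\infty\le C(\|f\|+\e^{-1/3}\|f\|^{2/3})$. Hence $\rho=\sup_{[a,b]}|N/\hat N-1|$ satisfies $\|\rho\|_{(q)}\to0$ uniformly. Since $|\chi|\le(1+\rho)(1-\delta)^{-1}|\chi_0|$, we have $V_\e+2\e\le(1+\rho)^2V$ for large $n$.

Now apply Theorem~\ref{th:oracle} conditionally on $\hat N$, with sample size $n-m\sim n$. By \eqref{eq:pinsker}, the conditional $(q)$-norm of $\hat F-F$ is at most
\[
(1+o(1))(1+\rho)\,\Pi(V)\,n^{-\frac s{2s+3}}+3\|\chi H-F\|+C(\log n)^cn^{-1/2}.
\]
Taking $(q)$-norms bounds the $\limsup$ by $\Pi(V)$ again. In both cases, let $V$ decrease to $(1+\delta)^3(1-\delta)^{-4}V_0$, and then let $\delta\to0$. \qed

\subsubsection*{Proof of Theorem \ref{th:exact}(ii)}

It is enough to treat $q=2$. Here $v$, $v_\pm$ and $w$ refer to the reference model and to $\chi_0$, and $\gamma_0=\kappa_0\gamma$. Since $v>0$ and $w\not\equiv0$, we have $V_0>0$. Define $h$ by \eqref{eq:h} with $V=V_0$.

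We fix $0<\eta<1/4$, an integer $K\ge1$ and then a large number $T$. Constants may depend on these and on the reference model, but not on $n$. Let $\|f\|_{k,2}$ and $\|f\|_{k,\infty}$ be the Sobolev norms of order $k$ built on $\mathbb L^2(\R)$ and $\mathbb L^\infty(\R)$. Let $[f]_s=\||\omega|^s\widehat f\|$, where $\widehat f$ is the unitary Fourier transform. Then $|F|_s=[F^\sharp]_s$, and H\"older's inequality gives, for integers $k\ge s$,
\begin{equation}\label{eq:interp}
[f]_s\le\|f\|^{1-s/k}\|f^{(k)}\|^{s/k}.
\end{equation}

\emph{Step 1: information along an orbit.} For $u\in[0,\tau]$ and $z=(z_j)_{|j|\le K}$, with $z_{\pm(K+1)}=0$, define
\[
\mathcal J_u(z)=\sum_{j=-K-1}^K\frac{(z_{j+1}-z_j)^2}{v(u+j\tau)}.
\]
This form is positive definite, uniformly in $u$. Let $z^r(u)$, $1\le r\le2K+1$, be an orthonormal basis for it. By the Cauchy--Schwarz inequality on each side of $j$, the minimum of $\mathcal J_u$ under the constraint $z_j=1$ is $1/v_{-,j}+1/v_{+,j}$, where
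\[
v_{-,j}=\sum_{k=-K-1}^{j-1}v(u+k\tau),\qquad v_{+,j}=\sum_{k=j}^{K}v(u+k\tau).
\]
Hence
\[
\sum_rz_j^r(u)^2=\max\{z_j^2:\mathcal J_u(z)=1\}=(1/v_{-,j}+1/v_{+,j})^{-1}.
\]
The function $\Gamma(u)=\sum_{r,j}w(u+j\tau)^2z^r_j(u)^2$ is therefore continuous. As $K\to\infty$, $v_{\pm,j}$ increases to $v_\pm(u+j\tau)$, and monotone convergence gives
\begin{equation}\label{eq:VK}
V^K:=\int_0^\tau\Gamma(u)\,du\ \uparrow\ V_0.
\end{equation}

\emph{Step 2: localized waves.} Fix $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\|\zeta\|^2\ge1-\eta$. For the integers $l$ such that $\omega_l=\pi l/T\in[\eta,1]$, put
\[
\psi_l(t)=\omega_l^{-1}\sqrt{2/T}\,\zeta(t/T)\sin(\omega_lt),\qquad \varrho_l=\omega_l^{-s}-1.
\]
The functions $\sqrt{2/T}\sin(\omega_lt)$ are orthonormal on $(0,T)$, and so are the corresponding cosines. Thus, for large $T$,
\begin{equation}\label{eq:psi1}
\Big\|\sum_lx_l\psi_l'\Big\|^2\le\Big(1+\frac{\|\zeta'\|_\infty}{\eta T}\Big)^2\sum_lx_l^2\le(1+\eta)\sum_lx_l^2.
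\end{equation}
Also,
\[
\widehat\psi_l(\omega)=\frac{\sqrt{T/2}}{\ii\omega_l}\Big(\widehat\zeta\big(T(\omega-\omega_l)\big)-\widehat\zeta\big(T(\omega+\omega_l)\big)\Big).
\]
Since $\widehat\zeta$ decays rapidly, for $\sigma\in\{0,s\}$ and uniformly in $l$,
\begin{equation}\label{eq:psi2}
[\psi_l'']_\sigma^2-\|\zeta\|^2\omega_l^{2\sigma+2}\to0\quad\text{as }T\to\infty.
\end{equation}

\emph{Step 3: the prior.} Let $u_i=iTh$ for $0\le i<\lfloor\tau/(Th)\rfloor$. For $\iota=(i,l,r)$, define
\[
\Xi_\iota(u)=\sqrt{\frac{h\varrho_l}n}\sum_{|j|\le K}z_j^r(u_i)\,\psi_l\Big(\frac{u-u_i-j\tau}h\Big),
\]
and for a vector $x=(x_\iota)$ let $\Xi_x=\sum_\iota x_\iota\Xi_\iota$. There are $O(1/h)$ indices. The windows $u_i+j\tau+(0,Th)$ are disjoint and lie in a fixed compact interval, and each carries a bounded number of terms. Since $\sqrt{h/n}=O(h^{s+2})$,
\begin{equation}\label{eq:Xi}
\|\Xi_x\|_{k,\infty}\le C_kh^{s+2-k}|x|_\infty,\qquad \|\Xi_x\|_{k,2}\le C_kh^{s+5/2-k}|x|_2.
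\end{equation}

Let the $\vartheta_\iota$ be independent with a common even density, which is the square of a $C_c^\infty$ function, has variance $1$, and has Fisher information at most $1+\eta$. Such a density is obtained by smoothly truncating and rescaling the standard Gaussian. Lemma~\ref{le:pert} associates with $\Xi_\vartheta$ a pair $(\dot\nu_\vartheta,\dot G_\vartheta)$ supported in a fixed compact interval. By \eqref{eq:Xi}, uniformly in $\vartheta$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
\|\dot\nu_\vartheta\|_{k,\infty}\le C_kh^{s+1-k},\qquad \|\dot G_\vartheta\|_{k,\infty}\le C_kh^{s-k},\\
\|\dot G_\vartheta-\Xi_\vartheta''\|_{k,\infty}\le C_kh^{s+2-k}.
\end{gathered}
\end{equation}
For large $n$, the functions $\nu_\vartheta=\nu_0+\dot\nu_\vartheta$ and $G_\vartheta=G_0+\dot G_\vartheta$ are positive, and $\nu_\vartheta$ is a density. They define an exact solution of \eqref{eq:model} with $\kappa=\kappa_0$. By \eqref{eq:sizes} and \eqref{eq:interp}, this solution meets every condition defining $\Theta_\delta$, except possibly $|F_\vartheta-F_0|_s\le R$.

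Put $f_\vartheta=(F_\vartheta-F_0)^\sharp$. In case (H), $f_\vartheta=w\dot G_\vartheta$. In case (B), $f_\vartheta=w(\dot G_\vartheta-G_\vartheta\dot\nu_\vartheta/\nu_\vartheta)$. The $k$th derivatives of $G_\vartheta$ and $1/\nu_\vartheta$ are $O(h^{-k})$ on compact sets. In both cases, Leibniz's rule gives $\|f_\vartheta-w\Xi_\vartheta''\|_{k,\infty}\le C_kh^{s+1-k}$. Hence
\begin{equation}\label{eq:lin}
\|f_\vartheta\|\le Ch^s,\qquad\|f_\vartheta-w\Xi''_\vartheta\|\le Ch^{s+1},\qquad[f_\vartheta-w\Xi_\vartheta'']_s\le Ch.
\end{equation}

\emph{Step 4: the prior concentrates on $\Theta_\delta$.} For $\sigma\in\{0,s\}$, as $n\to\infty$ and uniformly in $\iota$,
\[
[w\Xi_\iota'']_\sigma^2=\frac{\varrho_l}{nh^{2\sigma+2}}\Big([\psi_l'']_\sigma^2\sum_jw(u_i+j\tau)^2z_j^r(u_i)^2+o(1)\Big).
\]
To see this, rescale the variable by $h$. Replacing $w(u_i+j\tau+ht)$ by $w(u_i+j\tau)$ then costs $O(h)$ in every Sobolev norm. The cross terms between different $j$ involve translations by nonzero multiples of $\tau/h$, and tend to zero by the Riemann--Lebesgue lemma. Summing over $r$ and $i$ produces a Riemann sum for $\Gamma$, so for each $l$,
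\begin{equation}\label{eq:trace}
\sum_{i,r}[w\Xi_\iota'']_\sigma^2=\frac{V^K+o(1)}{nh^{2\sigma+3}}\;\frac{\varrho_l[\psi_l'']_\sigma^2}T.
\end{equation}
By \eqref{eq:psi2}, as $T\to\infty$,
\[
\frac1T\sum_l\varrho_l[\psi_l'']_s^2\to\frac{\|\zeta\|^2}\pi\int_\eta^1(\omega^{s+2}-\omega^{2s+2})\,d\omega<\frac s{\pi(s+3)(2s+3)}.
\]
By \eqref{eq:h} and $V^K\le V_0$, for $T$ large enough the mean $\E[w\Xi_\vartheta'']_s^2=\sum_\iota[w\Xi_\iota'']_s^2$ therefore has a limit strictly below $R^2$ as $n\to\infty$.

By \eqref{eq:Xi} and \eqref{eq:interp}, the matrix of the quadratic form $x\mapsto[w\Xi_x'']_s^2$ has operator norm $O(h)$. Its dimension is $O(1/h)$, so its squared Hilbert--Schmidt norm is $O(h)$. The variance of $[w\Xi_\vartheta'']_s^2$ is thus $O(h)$. By Chebyshev's inequality and \eqref{eq:lin}, the prior probability of $\Theta_\delta$ tends to $1$.

Given any estimator $\tilde F$, project $(\tilde F-F_0)^\sharp$ onto the ball of radius $Ch^s$ that contains all the $f_\vartheta$. This does not increase the loss on our family, and makes the squared loss $O(h^{2s})$. With \eqref{eq:lin}, we obtain
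\begin{equation}\label{eq:bayes}
\inf_{\tilde F}\sup_{\Theta_\delta}\E\|\tilde F-F\|^2\ge\mathcal B-o(h^{2s}),\qquad
\mathcal B=\inf_{\tilde f}\E\|\tilde f-w\Xi_\vartheta''\|^2,
\end{equation}
where the last expectation includes the prior.

\emph{Step 5: the Bayes risk.} Let $\mathcal I(\vartheta)$ be the Fisher information matrix of the sample. Since $\nu_\vartheta$ is affine in $\vartheta$,
\[
x^\top\mathcal I(\vartheta)x=n\int\frac{\dot\nu_x^2}{\nu_\vartheta}\le(1+o(1))\,n\int\frac{(\gamma_0\dot\nu_x)^2}v.
\]
Lemma~\ref{le:pert} and \eqref{eq:Xi} give $\sqrt n\,\|\gamma_0\dot\nu_x-\Delta\Xi_x'\|\le Ch|x|_2$. With $\Psi_{ir}=\sum_lx_{ilr}\sqrt{\varrho_l}\,\psi_l'$ and $0<t<T$,
\[
\Delta\Xi_x'(u_i+j\tau+ht)=\frac1{\sqrt{nh}}\sum_r\big(z^r_{j+1}(u_i)-z^r_j(u_i)\big)\Psi_{ir}(t).
\]
Replace $v$ by $v(u_i+j\tau)$ on each window, at the cost of a factor $1+o(1)$. The orthonormality of the $z^r(u_i)$ for $\mathcal J_{u_i}$ and \eqref{eq:psi1} then give
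\[
n\int\frac{(\Delta\Xi_x')^2}v\le(1+o(1))\sum_{i,r}\|\Psi_{ir}\|^2\le(1+\eta+o(1))\sum_\iota\varrho_lx_\iota^2.
\]
Let $\mathcal S$ be the gradient in $\vartheta$ of the logarithm of the joint density of $\vartheta$ and the sample. For large $n$, in the order of symmetric matrices,
\[
\E[\mathcal S\mathcal S^\top]\le(1+\eta)\,\mathrm{Id}+\E\,\mathcal I(\vartheta)\le(1+2\eta)\,\mathrm{diag}(1+\varrho_l).
\]
The infimum $\mathcal B$ is attained at $w\Xi''_{\hat\vartheta}$, where $\hat\vartheta$ is the posterior mean. Integration by parts in $\vartheta$ gives $\E[(\hat\vartheta-\vartheta)\mathcal S^\top]=\mathrm{Id}$. The Cauchy--Schwarz inequality then yields the van Trees bound
\[
\E[(\hat\vartheta-\vartheta)(\hat\vartheta-\vartheta)^\top]\ge\big(\E[\mathcal S\mathcal S^\top]\big)^{-1}.
\]
Take the trace against the Gram matrix of the $w\Xi_\iota''$. By \eqref{eq:trace} and $\varrho_l/(1+\varrho_l)=1-\omega_l^s$,
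\[
\mathcal B\ge\frac1{1+2\eta}\sum_\iota\frac{\|w\Xi_\iota''\|^2}{1+\varrho_l}
=\frac{V^K+o(1)}{(1+2\eta)nh^3}\;\frac1T\sum_l(1-\omega_l^s)\|\psi_l''\|^2 .
\]
Insert this in \eqref{eq:bayes}, let $n\to\infty$, and then let $T\to\infty$. By \eqref{eq:psi2},
\[
\liminf_{n\to\infty}\ nh^3\inf_{\tilde F}\sup_{\Theta_\delta}\E\|\tilde F-F\|^2\ge\frac{1-\eta}{1+2\eta}\,\frac{V^K}\pi\int_\eta^1\omega^2(1-\omega^s)\,d\omega.
\]
As $K\to\infty$ and $\eta\to0$, the right-hand side tends to $sV_0/(3\pi(s+3))$ by \eqref{eq:VK}. Finally, \eqref{eq:h} gives
\[
\frac{sV_0}{3\pi(s+3)nh^3}=\frac{2s+3}3R^2h^{2s}=\Pi(V_0)^2n^{-\frac{2s}{2s+3}},
\]
which is the required bound. \qed

\subsection{Technical lemmas}\label{sec:lemmas}

\subsubsection*{Concentration inequalities}

\begin{lemma}\label{le:hilbert}
Let $k\ge4$, and let $\zeta_1,\dots,\zeta_n$ be independent, identically distributed, centered vectors in a real separable Hilbert space. Assume $\|\zeta_1\|_{(2k)}\le\mu$ and $\E\langle\zeta_1,\phi\rangle^2\le\sigma^2$ for all unit vectors $\phi$. Put $\xi=n^{-1/2}\sum_i\zeta_i$ and $\sigma_n=\sigma+\mu n^{-1/4}$. Then, for all unit $\phi$,
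\[
\|\xi\|_{(k)}\le C_k\mu,\qquad\|\langle\xi,\phi\rangle\|_{(k)}\le C_k\sigma_n,\qquad
\big\|\|\xi\|^2-\E\|\zeta_1\|^2\big\|_{(k)}\le C_k\mu\sigma_n.
\]
\end{lemma}

\begin{proof}
Let $S_i=\zeta_1+\dots+\zeta_i$. Symmetrization and the Khintchine--Kahane inequality \cite{LT} give
\[
\|S_i\|_{(k)}\le C_k\Big\|\Big(\sum_{j\le i}\|\zeta_j\|^2\Big)^{1/2}\Big\|_{(k)}\le C_k\mu\sqrt i.
\]
This is the first bound. The second is \eqref{eq:ros}, since $n^{1/k-1/2}\le n^{-1/4}$. For the third, write
\[
\|\xi\|^2=\frac1n\sum_i\|\zeta_i\|^2+\frac2n\sum_id_i,\qquad d_i=\langle\zeta_i,S_{i-1}\rangle.
\]
The first term deviates from its mean by at most $C_k\mu^2n^{-1/2}$ in $(k)$-norm. The $d_i$ are martingale differences, with conditional variance at most $\sigma^2\|S_{i-1}\|^2$ and with $\|d_i\|_{(k)}\le C_k\mu^2\sqrt n$. By \eqref{eq:ros} and Minkowski's inequality, $\|\sum_id_i\|_{(k)}\le C_k(\sigma\mu n+\mu^2n^{1/2+1/k})$.
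\end{proof}

\begin{lemma}\label{le:block}
For every $k\ge1$, the variables \eqref{eq:Dr} satisfy $\|\xi_r\|_{(k)}\lesssim1$ for $0\le r\le J$, and $\|D_r\|_{(k)}\lesssim t_r^{-1/2}$ for $1\le r\le J$.
\end{lemma}

\begin{proof}
Condition on $X_1,\dots,X_m$ and write
\[
Z_\omega(u)=Z^{\hat\kappa,\hat p}_\omega(u)=\frac1{\sqrt{2\pi}}\sum_j\big(\ii\omega a_j(u)+b_j(u)\big)e^{-\ii\omega(u+j\tau)},\qquad a_j=\hat\kappa\gamma c_j.
\]
By \eqref{eq:cj}, $A(u):=\sum_j(|a_j|+|b_j|)(u)\lesssim(1+\hat\kappa)e^{(\alpha+3)|u|}$. Let $I=I_r$ and $W=\frac1{2\pi}\int_I\omega^2$. Then
\[
\xi_r=\frac1{\sqrt{n'}}\sum_{i>m}\zeta_i,\qquad \zeta_i=W^{-1/2}\big(Z(U_i)-\tilde\theta\big)\1_I.
\]
Since $|Z_\omega|\le(1+|\omega|)A$, Lemma~\ref{le:hilbert} applies conditionally with $\mu\lesssim1+\hat\kappa$. All moments of $\hat\kappa$ are bounded, so the first claim follows.

Now let $r\ge1$ and $t=t_r$, so that $W\ge\e t^3/\pi$. For a unit vector $\phi\in\mathbb L^2(I)$, let $f_0$ and $f_1$ be the Fourier transforms of $\bar\phi$ and $\ii\omega\bar\phi$. They satisfy $\|f_0\|^2+\|f_1\|^2\le5t^2$, and the Cauchy--Schwarz inequality gives
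\[
\langle Z(u),\phi\rangle^2\le A(u)^2\sum_j\big(|f_0|^2+|f_1|^2\big)(u+j\tau).
\]
Integrating against $\nu$,
\[
\E'\langle Z(U_n),\phi\rangle^2\le5t^2\sup_y\sum_j(A^2\nu)(y-j\tau)\lesssim(1+\hat\kappa)^2t^2.
\]
We may thus take $\sigma^2\lesssim(1+\hat\kappa)^2/t$ in Lemma~\ref{le:hilbert}. By Jensen's inequality, the same bound holds for $\|\tilde\theta\1_I\|^2/W$.

For integers $l\ne0$, one integration by parts gives $|\int_I\omega^2e^{-\ii l\tau\omega}d\omega|\le Ct^2$. Also $\int_I(1+|\omega|)\le Ct^2$. Expanding the square, we find
\[
\Big|\|Z(u)\1_I\|^2-W\sum_ja_j(u)^2\Big|\le Ct^2A(u)^2.
\]
Since $\E'\sum_ja_j(U_n)^2=\hat\kappa^2Q(\hat p)$, it follows that
\[
\big|\E'\|\zeta_n\|^2-\hat\kappa^2Q(\hat p)\big|\lesssim(1+\hat\kappa)^2/t.
\]
Finally, $t\le\sqrt n$ implies $n'^{-1/4}\le2t^{-1/2}$. The second claim now follows from Lemma~\ref{le:hilbert} and Proposition~\ref{pr:pilot}(ii).
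\end{proof}

\subsubsection*{Shrinkage on one block}

\begin{lemma}\label{le:shrink}
Let $y=\theta+\xi$ in a real Hilbert space, let $S\ge0$ and $0<\e\le1/10$. Put $S'=S+\e$, $\hat A=\|y\|^2-S$ and $z=\hat A\,\1_{\hat A>\e^2}/(\hat A+S')$.

(i) We always have $\|zy-\theta\|\le\|\xi\|+\sqrt{S'}$.

(ii) If $|\|\xi\|^2-S|\le\e^3$ and $|\langle\xi,\theta\rangle|\le\e^3\|\theta\|$, then for every real $z'$,
\[
\|zy-\theta\|^2\le(1+9\e)\big[(1-z')^2\|\theta\|^2+z'^2S'\big].
\]
\end{lemma}

\begin{proof}
(i) We have $zy-\theta=\xi-(1-z)y$. If $z=0$, then $\|y\|^2\le S'$. Otherwise $1-z=S'/(\|y\|^2+\e)\le1$, so $(1-z)^2\|y\|^2\le S'$.

(ii) Let $A=\|\theta\|^2$. The minimum of the bracket over $z'$ is $\rho(A)=AS'/(A+S')$. The hypotheses give $|\hat A-A|\le\e^3(1+2\sqrt A)\le\e^3(2+A)$.

If $z=0$, then $A\le2\e^2$, and the loss is $A=(1+A/S')\rho(A)\le(1+2\e)\rho(A)$.

If $z>0$, then $A\ge\frac34\e^2$, and hence $|\hat A-A|\le3\e A$. Using $2z(1-z)\sqrt A\le(1-z)^2A+z^2$, we get
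\begin{align*}
\|zy-\theta\|^2&\le(1+\e^3)(1-z)^2A+z^2(S+2\e^3)\\
&\le\frac{1+\e^3}{1-3\e}\big[(1-z)^2\hat A+z^2S'\big]=\frac{1+\e^3}{1-3\e}\,\rho(\hat A).
\end{align*}
It remains to note that $\rho(\hat A)\le(1+3\e)\rho(A)$ and $(1+\e^3)(1+3\e)/(1-3\e)\le1+9\e$.
\end{proof}

\subsubsection*{Exact perturbations of the eigenproblem}

\begin{lemma}\label{le:pert}
Let $\gamma_0$ be smooth and positive. Let $I$ be a compact interval, and $I'$ the convex hull of $I\cup(I-\tau)$. There is a linear map $\Xi\mapsto(\dot\nu,\dot G)$, from smooth functions supported in $I$ to pairs of smooth functions supported in $I'$, such that
\[
\Delta\dot G=(\gamma_0\dot\nu)'-\gamma_0\dot\nu+e^u\dot\nu,\qquad\int\dot\nu=0,
\]
and, for every integer $k\ge0$ and $d\in\{2,\infty\}$,
\[
\|\dot G-\Xi''\|_{k,d}+\|\gamma_0\dot\nu-\Delta\Xi'\|_{k,d}\le C_k\|\Xi\|_{k,d}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda>0$ solve $\Lambda'/\Lambda=e^u/\gamma_0-1$. The equation to be solved is $(\Lambda\gamma_0\dot\nu)'=\Lambda\,\Delta\dot G$. On smooth functions supported in $I$, consider the linear map
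\[
P(f)=\Big(\int e^{-u}f,\ \int\Lambda\,\Delta f\Big)\in\R^2,
\]
and fix a linear right inverse $P^+$ on its range. Set
\[
\dot G=\Xi''-P^+P(\Xi''),\qquad
\gamma_0\dot\nu(u)=\frac1{\Lambda(u)}\int_{-\infty}^u\Lambda\,\Delta\dot G.
\]
The equation holds. Since $P(\dot G)=0$, the function $\dot\nu$ is supported in $I'$. The equation also reads $e^{-u}\Delta\dot G=(e^{-u}\gamma_0\dot\nu)'+\dot\nu$, so
\[
\int\dot\nu=\int e^{-u}\Delta\dot G=(e^\tau-1)\int e^{-u}\dot G=0.
\]
Two integrations by parts give $|P(\Xi'')|\le C\int|\Xi|$. As $P^+$ is defined on a space of dimension at most two, every Sobolev norm of $\dot G-\Xi''$ is $O(\int|\Xi|)$. Finally,
\[
\int_{-\infty}^u\Lambda\,\Delta\Xi''=\Lambda\,\Delta\Xi'-\Lambda'\Delta\Xi+\int_{-\infty}^u\Lambda''\Delta\Xi .
\]
Dividing by $\Lambda$ gives the bound for $\gamma_0\dot\nu-\Delta\Xi'$ on $I'$, and this function vanishes outside $I'$.
\end{proof}

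\end{document}
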